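\documentclass[preprint,amsmath,amssymb,aps,prb]{revtex4-1}
\usepackage{bm}

\begin{document}

\title{A Logarithmically Softened Cusp and a Lower Bound for Spin Diffusion Above $T_c$ in an Attractive Fermi Gas}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how the spin diffusion coefficient $D$ of a three-dimensional Fermi gas behaves as the superfluid transition is approached from above. We use the Boltzmann equation with the full momentum- and frequency-dependent ladder amplitude, without a relaxation-time or moment approximation. Within this theory $D\ge0.019\,\hbar/m$ for every scattering length and every temperature $T\ge T_c$. At $T_c$ the nonequilibrium distribution vanishes at the Fermi surface as $|\ln|\xi||^{-4/3}$, where $\xi$ is the quasiparticle energy. As a result the square-root cusp of earlier fluctuation theories is absent, at unitarity and throughout the BCS side. It is replaced by $D(T)-D(T_c)\propto\sqrt t\,|\ln t|^{-8/3}$, with $t=T/T_c-1$. We calculate the amplitude in the BCS limit and show that on the BCS side it can vanish at most at isolated couplings.
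\end{abstract}
\maketitle

Spin diffusion in a resonant Fermi gas is about as slow as quantum mechanics is thought to permit. The diffusion coefficient $D$ was first measured in colliding clouds \cite{Sommer}, and a recent experiment on a uniform, partially polarized gas gives $D\simeq2.2\,\hbar/m$ \cite{Zhang}. Luttinger--Ward theory predicts a minimum near $1.3\,\hbar/m$, and its authors raised the question of a general lower bound \cite{EH}. The superfluid transition, observed at $T_c=0.167\,T_F$ \cite{Ku}, is the natural place to test such a bound, because the amplitude for scattering a Cooper pair diverges there.

The existing treatments of this divergence disagree. Li, Jackiewicz and Bedell \cite{Li} inserted the static pair amplitude into the Fermi-liquid lifetime. Their averaged scattering probability grows as $t^{-3/2}$, where $t=T/T_c-1$, so that $D$ vanishes as $t^{3/2}$. Emery's theory of liquid $^3$He \cite{Emery}, which is still used to analyze experiments \cite{Baten}, gives finite transport coefficients with a $\sqrt t$ cusp; see also Ref.~\cite{Lin}. Mink \textit{et al.} \cite{Mink} kept the full ladder amplitude in the Boltzmann equation of a cold gas. They assumed a rigidly drifting Fermi sea and found numerically that $D(T_c)$ is finite. They also found, as had others \cite{Perali,Lange}, that the decay rate of a single quasiparticle at the Fermi surface diverges logarithmically. A drifting Fermi sea cannot respond to a rate that is large only in a thin shell. The exact solutions of Refs.~\cite{Brooker,Jensen,Taillat,Kurkjian} do not have this restriction, but they treat amplitudes without the pairing singularity.

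In this paper we analyze the Boltzmann equation of Ref.~\cite{Mink} without assuming a form for the distribution. We first obtain a lower bound on $D$ that is independent of coupling and temperature, Eq.~(\ref{bound}). We then find the asymptotic form of the exact distribution at $T_c$, Eq.~(\ref{psi}), and from it the singularity of $D$, Eq.~(\ref{main}), which is our main result. Its amplitude is evaluated in the BCS limit at the end. All statements refer to this kinetic equation, whose range of validity we discuss before concluding.

We set $\hbar=m=k_B=1$ and measure energies in units of $T$. Let $\xi=p^2/2-\mu$, $f=(e^\xi+1)^{-1}$, $g=f(1-f)$ and $\int_p=\int d^3p/(2\pi)^3$. The density, susceptibility and pressure per spin are $n=\int_pf$, $\chi=\int_pg$ and $P=\int_p\ln(1+e^{-\xi})$. Two atoms of opposite spin have total momentum $\mathbf Q=\mathbf p+\mathbf p'$, relative momentum $k=|\mathbf p-\mathbf p'|/2$ and energy $\omega=\xi+\xi'=k^2+Q^2/4-2\mu$. The ladder amplitude is $-1/M$, where
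\begin{equation}
M(Q,\omega)=-\frac1{4\pi a}-\frac{ik}{4\pi}
+\int_q\frac{f_{\mathbf Q/2+\mathbf q}+f_{\mathbf Q/2-\mathbf q}}{q^2-k^2-i0}.
\label{M}
\end{equation}
For $k^2>0$ its imaginary part is $-\rho$, with
\begin{equation}
\rho=\frac k{4\pi}\int_0^1\frac{\sinh(\omega/2)\,dx}{\cosh(\omega/2)+\cosh(kQx/2)},
\label{rho}
\end{equation}
and $\rho=0$ otherwise. At the Matsubara frequency $\omega_l=(2l+1)\pi$, the squared modulus of the free propagator at distance $x$ is $e^{-b_lx}/(2\pi x)^2$, where $b_l^2=4(\sqrt{\mu^2+\omega_l^2}-\mu)$. Fourier transformation gives
\begin{equation}
M(Q,0)=r+\frac2\pi\sum_{l\ge0}\left[\frac1{b_l}-\frac1Q\arctan\frac Q{b_l}\right],
\qquad r\equiv M(0,0).
\label{static}
\end{equation}
Every term of the sum is positive. The normal state is therefore stable for $r>0$, and $r=0$ defines $T_c$.

A gradient along $z$ of the spin chemical potential changes the two distributions by amounts proportional to $\pm g\phi(\mathbf p)$. The linearized collision integral contains $\phi_1-\phi_2-\phi_3+\phi_4$. At fixed $\mathbf Q$ and $\omega$ its weight is symmetric in the outgoing momenta, so $\phi_4-\phi_3$ drops out. This is the known absence of Aslamazov--Larkin terms in the spin channel \cite{EH}. The integral over outgoing states then gives $2\rho/(1-e^{-\omega})$, and the Boltzmann equation becomes
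\begin{equation}
\int_{p'}K\,(\phi-\phi')=gp_z,\qquad
K=\frac{\rho\,\sqrt{gg'}}{|M|^2\sinh(\omega/2)}\ge0 .
\label{BE}
\end{equation}
Since $K$ is symmetric, $\chi D=\int_pgp_z\phi$ obeys the usual variational principle,
\begin{equation}
\chi D=\sup_\phi\Big\{2\int_pgp_z\phi-E[\phi]\Big\},\qquad
E[\phi]=\frac12\int_p\int_{p'}K(\phi-\phi')^2 .
\label{var}
\end{equation}

The lower bound follows from the trial function $\phi\propto p_z$, which is the drifting Fermi sea. It gives
\begin{equation}
D\ge\frac{n^2}{\chi E_1}\ge\frac P{E_1},\qquad
E_1=E[p_z]=\frac1{3\pi}\int_Q\int d\omega\,\frac{k^2\rho^2}{|M|^2\sinh^2(\omega/2)} .
\label{E1}
\end{equation}
The second inequality holds because $P(\mu)$ is a convolution of log-concave functions and hence log-concave \cite{Prekopa}. For $\mu\le0$, the unitarity condition $|\rho|\le|M|$ gives $E_1\le4\,\mathrm{Li}_{5/2}(e^{2\mu})/(3\pi^{5/2})\le0.103\,e^{2\mu}$. Also $P\ge0.055\,e^\mu$, because $Pe^{-\mu}$ decreases with $\mu$. Thus $D\ge0.53\,e^{-\mu}$ in this range.

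For $\mu>0$ unitarity alone leaves a divergence at $\omega=0$, and we use stability instead. For $\mathrm{Im}\,z>0$,
\[
-\frac{M(Q,z)}z=-\frac{M(Q,0)}z+\int\frac{d\omega}\pi\,\frac{\rho/\omega}{\omega-z}.
\]
Since $\rho/\omega\ge0$ and $M(Q,0)>0$ for $Q>0$, this function has a positive imaginary part. The same is then true of $z/M$. Its spectral representation at $z=iy$, in the limit $y\to0$, gives
\begin{equation}
\int\frac{d\omega}\pi\,\frac{\rho}{\omega|M|^2}\le\frac1{M(Q,0)} .
\label{sum}
\end{equation}
The frequency integral is thus controlled by one power of the static amplitude. Setting $\omega=0$ in the amplitude, as in Ref.~\cite{Li}, produces two powers, and this is the origin of the $t^{3/2}$ law.

Two estimates make Eq.~(\ref{sum}) explicit. Jensen's inequality gives $1-y^{-1}\arctan y=\int_0^1y^2x^2dx/(1+y^2x^2)\ge y^2/(3+\frac95y^2)$. Using $b_0\le b_l\le(2l+1)b_0$ in Eq.~(\ref{static}), we find
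\[
\frac1{M(Q,0)}\le\frac{4\pi}{7\zeta(3)}\left(\frac{3b_0^3}{Q^2}+\frac95b_0\right).
\]
Next, Eq.~(\ref{rho}) gives $|\rho|\le k|\tanh(\omega/4)|/4\pi$. For $0<\theta\le\frac12$ we therefore have
\[
\frac{k^2\omega\rho}{\sinh^2(\omega/2)}\le\frac{k^3}{4\pi\cosh^3(\omega/4)}
\le\frac1{4\pi}\Big(\frac3{2e\theta}\Big)^{3/2}e^{3\theta^2+\theta(2\mu-Q^2/4)} .
\]
Here we maximized $k^3e^{-\theta k^2}$, and used $xy-\ln\cosh y\le\frac12[(1+x)\ln(1+x)+(1-x)\ln(1-x)]\le\frac9{16}x^2$ for $x=4\theta/3\le\frac23$. Put $R=\mu+\sqrt{\mu^2+\pi^2}$ and choose $\theta=\pi/2R$, so that $b_0^2=8\pi\theta$ and $2\theta\mu=\pi/2-2\pi\theta^2$. The $Q$ integral is Gaussian and gives
\[
E_1\le\frac{\sqrt2\,(3/2e)^{3/2}e^{\pi/2}}{21\pi\zeta(3)\,\theta^{5/2}}
\Big[\big(\tfrac{18}5+24\pi\theta^2\big)e^{-(2\pi-3)\theta^2}\Big]\le0.113\,R^{5/2},
\]
since the bracket is largest at $\theta=\frac12$.

It remains to bound $P$. The quantity $Y=(30\pi^2P)^{2/5}$ is the $L^{5/2}$ norm of $2(\mu+\xi)_+$ in the probability measure $g\,d\xi$ on the real line. It is therefore convex in $\mu$, and $Y\ge2\mu$. Its tangent at $\mu=0$, where $(2\pi)^{3/2}P=0.8672$ and $(2\pi)^{3/2}n=0.7651$, gives $Y\ge3.05+1.07\mu$. Because $R$ is convex, checking $\mu=0$ and $\mu=3.28$ shows that $Y\ge0.838R$ between these points. Beyond them the same bound holds because $2\mu/R$ increases. Hence $P\ge0.00217R^{5/2}$, and
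\begin{equation}
D\ge0.019\,\frac\hbar m\qquad\text{for all $a$ and all $T\ge T_c$.}
\label{bound}
\end{equation}

We now study the approach to a transition at which $\mu>0$. This covers unitarity and the whole BCS side, since Eq.~(\ref{M}) gives $r>0$ when $\mu\le0$ and $1/a\le0$. We allow any smooth path along which $r$ vanishes linearly in $t$. Cooling at fixed $\mu$, for example, gives $r\simeq\chi t$. By a choice of units $\mu$ is constant along the path and $T_c=1$, so that $T$ and $1/a$ change by $O(r)$. We write $v=\sqrt{2\mu}$. The symbols $\lesssim$ and $\asymp$ denote one- and two-sided bounds with constants independent of the momenta and of small $r$.

The last term of Eq.~(\ref{M}) is the Hilbert transform of a smooth, rapidly decreasing function. It is smooth in $k$, $Q$ and $T$, even in $Q$, and bounded together with its derivatives. Equation (\ref{rho}) and $kQ\le\omega+2\mu$ give $|\rho|\asymp k|\tanh(\omega/2)|$, and therefore
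\begin{equation}
K\asymp gg'k/|M|^2,\qquad |M|\lesssim1+k .
\label{K}
\end{equation}
Outside a neighborhood of $Q=\omega=0$ we have $|M|\gtrsim k$. If $\omega$ is small there, Eq.~(\ref{static}) gives $|M|\gtrsim1$. Inside the neighborhood, with $S=Q^2+|\omega|$,
\begin{equation}
M=r+cQ^2-d\,\omega+O\big(S(r+S)\big),\qquad c=\frac2{3\pi}\sum_{l\ge0}b_l^{-3}.
\label{GL}
\end{equation}
The constants $c$ and $d=d_1+id_2$ are evaluated at the transition. Since $d_2=v/16\pi>0$, we have $|M|\asymp r+S$. Using $\xi^2+\xi'^2\lesssim S$, we see that $K$ differs from $d_2/(2|r+cQ^2-d\omega|^2)$ by $O(1/(r+S))$. The derivative of this difference along the path is $O(1/(r+S)^2)$.

By rotational symmetry $\phi=\hat p_z\psi(\xi)$, and Eq.~(\ref{BE}) reduces to
\begin{gather}
\mathcal L\psi\equiv\gamma\psi+\int J_1\psi'\,d\xi'=p^2g,\qquad\gamma(\xi)=\int J_0\,d\xi',
\label{1D}\\
\{J_0,J_1\}(\xi,\xi')=\frac1{4\pi^2}\int_{|p-p'|}^{p+p'}Q\,dQ\,K\,\{1,-\hat{\mathbf p}\cdot\hat{\mathbf p}'\}.\nonumber
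\end{gather}
Here $\psi'=\psi(\xi')$. Both kernels are symmetric, and $|J_1|\le J_0$. The quadratic form of $\mathcal L$ is
\[
\mathcal E[\psi]=6\pi^2E[\phi]=\frac12\iint\big[J_0(\psi^2+\psi'^2)+2J_1\psi\psi'\big]\,d\xi\,d\xi',
\]
and $\sigma\equiv\int p^2g\psi\,d\xi=6\pi^2T\chi D$.

Let $I$ be a small interval $|\xi|<\ell$, and put $s=r+|\omega|+(\xi-\xi')^2$. On $I\times I$ we have $1+\hat{\mathbf p}\cdot\hat{\mathbf p}'=O(Q^2)$ and $(p-p')^2=(\xi-\xi')^2/v^2+O(s^2)$. The substitution $y=r+cQ^2$ then gives
\begin{equation}
J_{0,1}=j+O(|\ln s|),\qquad
j=\frac{Ad_2}\pi\int_{r+y_0}^\infty\frac{dy}{|y-d\omega|^2}\asymp\frac1s,
\label{j}
\end{equation}
where $A=1/16\pi c$ and $y_0=c(\xi-\xi')^2/v^2$.

These estimates show that the equation is well posed, even at $r=0$. Integrating Eqs.~(\ref{K}) and (\ref{j}) gives the first of the relations
\begin{equation}
\gamma\asymp\frac{pg}{1+p}\Big[1+\ln_+\frac1{r+|\xi|}\Big],\qquad
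\mathcal E[\psi]\asymp\int\gamma\psi^2d\xi .
\label{coer}
\end{equation}
The upper bound on $\mathcal E$ is immediate. For the lower bound, first restrict the integral in $E[\phi]$ to $p'<1$ if $p>2$, and to $3<p'<4$ if $p\le2$. On these sets $K\gtrsim g/(1+p)$, and the odd function $\phi'$ averages to zero. Hence $E\gtrsim\int_pg\phi^2/(1+p)$. Next restrict $\mathcal E$ to $2|\xi|<|\xi'|<\ell$. There $J_1\asymp1/(r+|\xi'|)$, and the integrand is at least $J_1(\psi+\psi')^2\ge J_1(\frac12\psi^2-\psi'^2)$. The first term supplies the logarithm in Eq.~(\ref{coer}). The second is $O(\int_I\psi^2)$, which is already controlled.

Equation (\ref{1D}) therefore has a unique solution with $\int\gamma\psi^2$ finite. If $\xi$ or $\xi'$ lies outside $I$, then $K\lesssim gg'/k$. The Cauchy--Schwarz inequality applied to Eq.~(\ref{BE}) then gives $|\psi|\lesssim1+p^2$ outside $I$. It also shows that the part of $\int J_1\psi'$ coming from $\xi'\notin I$ is bounded on $I$. That part is Lipschitz near $\xi=0$, where $|M|\gtrsim1$ for such $\xi'$.

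We next find the solution near the Fermi surface at $r=0$. Put $u=\ln(1/|\xi|)$. From Eq.~(\ref{j}),
\[
j=\frac{A_\pm}{|\omega|}+O\Big(\frac{y_0}{\omega^2}\Big),\qquad A_++A_-=A,
\]
where $\pm$ is the sign of $\omega$. We divide the $\xi'$ integral into a near zone $|\xi'|<2|\xi|$ and a far zone $2|\xi|<|\xi'|<\ell$. In the far zone,
\begin{equation}
J_{0,1}(\xi,\xi')=J_{0,1}(0,\xi')+O\Big(\frac{|\xi|}{\xi'^2}\Big),\qquad
J_{0,1}(0,\xi')=\frac{A_\pm}{|\xi'|}+O(u') .
\label{far}
\end{equation}
The first relation follows by differentiating the $Q$ integral, since $|\partial_\xi K|\lesssim S^{-3}$ near the origin. In the near zone the range $\xi^2<|\omega|<|\xi|$ contributes $Au$ to $\int J_{0,1}d\xi'$, and the rest contributes $O(1)$. Moreover, $J_{0,1}\lesssim1/|\omega|$, and $|u'-u|\lesssim|\omega/\xi|$ close to $\xi'=-\xi$. For any function with $|F(u)|\lesssim u^\nu$ and $|dF/du|\lesssim u^\nu$ we thus have
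\begin{equation}
\int_{\rm near}J_{0,1}F(u')\,d\xi'=AuF(u)+O(u^\nu).
\label{near}
\end{equation}
The two zones together give $\gamma=2Au+O(1)$.

A rough bound on $\psi$ is needed first. Let $\mathcal J$ be the operator with kernel $J_0/\gamma$ on $I$. Equations (\ref{far}) and (\ref{near}) give $\gamma\mathcal Ju\le\frac32Au^2+O(u)$, so $\mathcal Ju\le\frac78u$ if $\ell$ is small. By Schur's test, $\mathcal J$ then has norm at most $\frac78$ in $L^2(\gamma\,d\xi)$. Equation (\ref{1D}) implies $|\psi|\le Cu+\mathcal J|\psi|$ on $I$. Iterating this inequality gives $|\psi|\le8Cu$.

Now suppose that $|\psi|\lesssim u^\nu$ for some real $\nu$, and define
\[
\Phi(u)=\frac{v^2}4-\int_{|\xi'|>e^{-u}}J_1(0,\xi')\psi(\xi')\,d\xi' .
\]
Let $\mathcal N$ be the near-zone part of the kernel $J_1$. Equations (\ref{1D}) and (\ref{far}) give
\begin{align}
(\gamma+\mathcal N)\psi&=\Phi(u)+O(u^\nu),\label{pair1}\\
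d\Phi/du&=-A_+\psi(e^{-u})-A_-\psi(-e^{-u})+O(u^{\nu+1}e^{-u}).\label{pair2}
\end{align}
In particular $|\Phi|\lesssim u^{\nu+1}$ and $|d\Phi/du|\lesssim u^\nu$, so Eq.~(\ref{near}) applies to $F=\Phi/3Au$. The difference $\eta=\psi-\Phi/3Au$ then satisfies $(\gamma+\mathcal N)\eta=O(u^\nu)$.

By Eq.~(\ref{near}), $\mathcal N/\gamma$ is a positive operator that reduces any fixed power of $u$ by a factor of at most $\frac23$ once $u$ is large. Iteration gives $\eta=O(u^{\nu-1})$. Substituting into Eq.~(\ref{pair2}), we obtain
\begin{equation}
\psi=\frac\Phi{3Au}+O(u^{\nu-1}),\qquad
\frac d{du}\big(u^{1/3}\Phi\big)=O(u^{\nu-2/3}).
\label{boot}
\end{equation}
For $\nu>-\frac13$ these relations improve $\nu$ to $\nu-1$. Starting from $\nu=1$, we reach $\nu=0$ and then $\nu=-1$. At $\nu=-1$ the derivative in Eq.~(\ref{boot}) is integrable, so $u^{1/3}\Phi$ has a limit, which we call $3AB$. We may then take $\nu=-\frac43$, and one more application gives
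\begin{equation}
\psi(\xi)=B\,u^{-4/3}+O(u^{-7/3}),
\label{psi}
\end{equation}
with the same constant $B$ on both sides of the Fermi surface.

The exponent has a simple origin. Half of the rate $2Au$ couples a quasiparticle to the mirror state $(-\hat{\mathbf p},-\xi)$, which raises the effective rate to $3Au$. The other half is spread uniformly over $u'<u$ and feeds back through $\Phi$. A relaxation-time approximation would give $\psi\propto1/u$, and a drifting Fermi sea gives a constant.

The temperature dependence of $D$ can now be obtained from the critical solution $\psi$ alone. We label quantities on the path by $r$. Completing the square in Eq.~(\ref{var}) gives
\begin{equation}
\sigma_r-\sigma_0=(\mathcal E_0-\mathcal E_r)[\psi]+\langle\varrho,\mathcal L_r^{-1}\varrho\rangle+O(r),
\qquad\varrho=p^2g_r-\mathcal L_r\psi .
\label{square}
\end{equation}
Outside $I\times I$, the change of $K$ is at most $r\,gg'/k^2$ times a polynomial in the momenta. It contributes $O(r)$ to the first term and $O(r^2)$ to the second. On $I\times I$, let $s_0$ be the value of $s$ at $r=0$. The derivative estimate after Eq.~(\ref{GL}) shows that $J_{0,1}$ decreases by $\delta j+O(\ln(1+r/s_0))$, where
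\[
\delta j=\frac{Ad_2}\pi\int_{y_0}^{y_0+r}\frac{dy}{|y-d\omega|^2}.
\]
The set $s_0<x$ has area $O(x^{3/2})$, so the logarithmic error contributes $O(r)$ to $\mathcal E$. Both $\delta j$ and this error are bounded by a multiple of $r/s_0(s_0+r)$, and
\begin{equation}
\int\frac{r\,d\xi'}{s_0(s_0+r)}\lesssim\ln\Big(1+\frac r{\xi^2}\Big).
\label{marg}
\end{equation}
The change of the kernel is therefore concentrated at $|\xi|,|\xi'|\sim\sqrt r$. Its total weight follows from $\int d\omega\,d_2/|y-d\omega|^2=\pi/y$. With $\Delta=\xi-\xi'$,
\[
\iint\delta j\,d\xi\,d\xi'=\frac A2\int d\Delta\,\ln\Big(1+\frac{rv^2}{c\Delta^2}\Big)=\pi Av\sqrt{r/c} .
\]
Extending this integral from $I\times I$ to the plane has changed it only by $O(r)$.

Put $u_*=\frac12\ln(1/t)$ and $\psi_*=Bu_*^{-4/3}$. For $|u-u_*|<u_*/2$, Eq.~(\ref{psi}) gives $|\psi-\psi_*|\lesssim u_*^{-7/3}(1+|u-u_*|)$. The remaining values of $u$ carry a weight $O(r^{3/4}u_*)$ by Eq.~(\ref{marg}). Hence
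\begin{align}
(\mathcal E_0-\mathcal E_r)[\psi]&=\frac12\iint\delta j\,(\psi+\psi')^2d\xi\,d\xi'+O(r)\nonumber\\
&=2\pi Av\sqrt{r/c}\;\psi_*^2+O(\sqrt r\,u_*^{-11/3}).
\label{first}
\end{align}
The second term of Eq.~(\ref{square}) is $\lesssim\int\varrho^2/\gamma_r$ by Eq.~(\ref{coer}). For $|\xi|<r^{1/4}$ we have $\gamma_r\gtrsim u_*$ and $|\varrho|\lesssim u_*^{-4/3}\ln(1+r/\xi^2)+\sqrt r$. On the rest of $I$ we have $|\varrho|\lesssim r/\xi^2$. This term is therefore $O(\sqrt r\,u_*^{-11/3})$ as well. Dividing by $6\pi^2T\chi$, we arrive at
\begin{equation}
D(T)-D(T_c)=\frac{vB^2}{48\pi^2\chi\,c^{3/2}}\,
\frac{\sqrt r}{\big[\frac12\ln(1/t)\big]^{8/3}}
+O\left(\frac{\sqrt t}{\ln^{11/3}(1/t)}\right).
\label{main}
\end{equation}

For a drifting Fermi sea $\psi_*$ is a constant, and Eq.~(\ref{first}) reproduces a $\sqrt t$ cusp. Equation (\ref{main}) shows that the coefficient of $\sqrt t$ in the exact solution is zero. The spin current avoids the shell in which the scattering is critical, much as an electric current avoids hot spots on a Fermi surface \cite{Hlubina}.

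The constant $B$ can be calculated in the BCS limit, where $v=k_F\gg1$ in our units. Here we use the standard low-temperature expansion of Fermi-liquid theory, to leading order in $k_F|a|$. In this limit $b_l=2\omega_l/v$, $c=7\zeta(3)v^3/96\pi^4$ and $\chi=v/2\pi^2$. We split the $Q$ integral in $J_{0,1}$ at $Q=1/v$.

For $Q\gg1/v$ one has $\rho\simeq\omega/4\pi Q$ and $M\simeq\chi\ln(vQ)$. The integral is dominated by $Q\sim v$, where $M\simeq-1/4\pi a$. This regular part of the kernel is Lipschitz. Up to relative corrections $O(k_Fa)$ it is
\[
J_0=3J_1=\frac{v\Gamma_0}{\pi^2}\,\frac{\omega\sqrt{gg'}}{\sinh(\omega/2)},\qquad\Gamma_0=2\pi a^2 .
\]
Its contribution to $\gamma(0)$ is $\gamma_0\simeq v\Gamma_0/4$. For $Q<1/v$, the ratio $M/\chi$ tends to a function of $vQ$ and $\omega$ alone. This singular part therefore obeys Eqs.~(\ref{far}) and (\ref{near}) with all error terms multiplied by $A$. Its relative strength is
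\begin{equation}
\kappa=\frac A{\gamma_0}\simeq\frac{6\pi^2}{7\zeta(3)}\,\frac{T_c}{T_F\,(k_Fa)^2},
\label{kappa}
\end{equation}
which is exponentially small.

The singular part adds to $\mathcal E$ a nonnegative term, of relative order $\kappa$ on bounded functions. By the variational principle, $\psi$ tends in mean square to the solution $\psi_{\rm FL}$ for the regular kernel. That solution is known \cite{Brooker,Jensen}. Fourier transformation from $\xi$ to $\tau$, followed by the substitution $z=\tanh\pi\tau$, turns its equation into an associated Legendre equation. The transform of $\sqrt g\,\psi_{\rm FL}\Gamma_0/v$ is
\[
\pi\sum_{l\ \rm odd}e_l\sqrt{1-z^2}\,\frac{d\mathsf P_l}{dz},\qquad
e_l=\frac{2l+1}{l(l+1)\,[\,l(l+1)+2/3\,]},
\]
where $\mathsf P_l$ are the Legendre polynomials. It follows that $\psi_{\rm FL}(0)=\alpha_1v/\Gamma_0$ and $D(T_c)\simeq\alpha_2v^2/3\Gamma_0$, with
\[
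\alpha_1=\sum_{l\ \rm odd}e_l\Big[\frac{l!!}{(l-1)!!}\Big]^2\simeq0.805,\qquad
\alpha_2=\sum_{l\ \rm odd}e_l\simeq0.632 .
\]

We move the regular part of $\int J_1\psi'$ to the right side of Eq.~(\ref{1D}). That side is then Lipschitz, and its value at $\xi=0$ is $\gamma_0\psi_{\rm FL}(0)$ to leading order. Now $\gamma=\gamma_0[1+2\kappa u+O(\kappa+e^{-u})]$, and the comparison function $1+\kappa u$ takes the place of $u$ in the rough bound. The steps leading to Eq.~(\ref{boot}) then apply with $3Au$ replaced by $\gamma_0w$, where $w=1+3\kappa u$. They give $\psi\simeq\Phi/\gamma_0w$ and
\[
\frac d{du}\big(w^{1/3}\Phi\big)=\gamma_0\psi_{\rm FL}(0)\,O\big(\kappa^2w^{-2}+\kappa e^{-u/2}\big).
\]
The error integrates to $O(\kappa)$ over all $u$. Hence $\psi\simeq\psi_{\rm FL}(0)w^{-4/3}$ near the Fermi surface, and
\[
B\simeq\frac{\alpha_1v}{\Gamma_0}\,(3\kappa)^{-4/3}>0 .
\]
Inserting this profile at $u=u_*$ into Eq.~(\ref{first}), with $r=\chi t$, gives the nonanalytic part of $D$ at small $t$,
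\begin{equation}
\frac{D(T)-D(T_c)}{D(T_c)}\simeq
\frac{\pi^2\alpha_1^2}{2\alpha_2}\sqrt{\frac{48}{7\zeta(3)}}\;
\frac{\kappa\sqrt t}{\big[1+\frac32\kappa\ln(1/t)\big]^{8/3}} .
\label{BCS}
\end{equation}
There is no adjustable parameter, and the numerical prefactor is $12.1$. The drifting Fermi sea corresponds to keeping only $l=1$. It gives $6.6$ and misses the denominator.

The fact that $B$ is nonzero extends from the BCS limit to almost every $a<0$, because $B$ is analytic there. To see this, fix $\mu$ and parametrize the critical line $r=0$ by $T$. The region $a<0$ is an interval of $T$ beginning at zero, since $\partial_Tr>0$ at fixed $a$. Divide Eq.~(\ref{1D}) by $pg$, and put $h=1+p^2+\ln_+(1/|\xi|)$. The resulting operator maps functions bounded by a multiple of $h$ to functions bounded by a multiple of $h\gamma/pg$. The estimates following Eq.~(\ref{coer}), together with the rough bound, show that it has a bounded inverse between these spaces.

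At threshold, Eq.~(\ref{M}) gives $M\ge1/4\pi|a|$ for $a<0$. Combined with the earlier bounds on $M$, this gives $|M|\gtrsim\min(1,S)$ everywhere. A small complex shift $\delta T$ along the critical line changes $\mathrm{Re}\,M$ and $\rho$, continued separately, by only $O(|\delta T|\min(1,S))$. The denominator of $K$ therefore stays comparable to its original value. The operator, and with it $\psi$, is thus analytic in $T$ in a small disc.

The derivation of Eq.~(\ref{boot}) uses only the expansions (\ref{far}) and (\ref{near}) and the contraction by $\mathcal N/\gamma$. These persist uniformly in the disc, the last with absolute values. So $B=\lim u^{4/3}\psi$ is a uniform limit of analytic functions. It is nonzero in the BCS limit, and hence its zeros at $a<0$, if there are any, are isolated.

These results have the following limitations. The kinetic equation treats the fermions as sharp quasiparticles and the pair fluctuations as Gaussian. It is the leading term at fixed $t$ of the expansion in the inverse number of fermion flavors \cite{Enss}. For two spin states at unitarity it is an uncontrolled approximation, with $T_c\approx0.5\,T_F$ \cite{Mink}. Equation (\ref{bound}) is therefore a bound on kinetic theory and not on the exact many-body problem, and its constant is not optimal.

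In a real gas Eq.~(\ref{main}) must give way to true critical behavior once the quasiparticle width is comparable to the shell width $T\sqrt t$. At weak coupling this happens before $\kappa\ln(1/t)$ becomes appreciable, so that the testable content of Eq.~(\ref{BCS}) is its prefactor. The logarithm matters when the singular and regular scattering are comparable. Finally, we have not shown that $B\ne0$ exactly at unitarity or at $a>0$. Equation (\ref{main}) holds there whenever $\mu>0$, and a zero of $B$ would make the singularity weaker still.

In conclusion, we have determined the critical behavior of spin diffusion in the ladder kinetic theory without an ansatz for the distribution. Pairing fluctuations do not drive $D$ to zero, and it stays above $0.019\,\hbar/m$ at all couplings. They suppress the current in a thin shell around the Fermi surface as $|\ln|\xi||^{-4/3}$. The leading singularity of $D$ is then $\sqrt t\,|\ln t|^{-8/3}$, in place of both the $t^{3/2}$ law and the square-root cusp. The viscosity and thermal conductivity remain to be treated, since the outgoing states do not drop out of their collision integrals.

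\end{document}
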